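\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddc}{dd^c}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ehn}{\eta^{HN}}
\newcommand{\emin}{\eta^{HN}_{\min}}
\newcommand{\emax}{\eta^{HN}_{\max}}
\newcommand{\fym}{{\rm FYM}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}
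\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Sharp bounds on fibered Yang-Mills functionals:\\
finite exponents and a symplectic obstruction at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
For a polarized family of projective manifolds, Finski bounded the $L^p$ fibered Yang-Mills functionals from below by means of the Harder-Narasimhan slopes of direct images. He conjectured that these bounds are sharp for all $p \in [1,+\infty]$, and proved it for $p=1$ in the K\"ahler case. We settle the conjecture. It holds for every finite $p$, and even for every convex function of the horizontal mean curvature, over any Gauduchon base. It fails for $p=+\infty$, already on a product of two curves. The case $p=+\infty$ becomes true in general once the metrics are allowed to degenerate along the fibers.

\tableofcontents

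\section{Introduction}

Let $\pi : X \to B$ be a holomorphic submersion of compact connected complex manifolds, with base of dimension $m \geq 1$ and fibers $X_b$ of dimension $n \geq 1$, and let $L$ be a relatively ample line bundle on $X$. Let $\omega_B$ be a Gauduchon form on $B$, so that $\partial \dbar \omega_B^{m-1}=0$. We scale it to have $\int_B \omega_B^m = 1$, and use the same symbol for its pull-back to $X$. This article determines to what extent the slopes of the direct images $E_k := R^0\pi_* L^k$ govern the best possible curvature of a metric on $L$.

Let $\omega$ be the first Chern form of a smooth relatively positive metric on $L$. The $\omega$-orthogonal splitting $TX = T^VX \oplus T^HX$ gives $\omega = \omega_V + \omega_H$. We denote the \textit{horizontal mean curvature} of $\omega$, and the probability measure defined by $\omega$, by
\begin{equation}\label{eq_kappa}
	\kappa(\omega) := \frac{\omega_H \wedge \omega_B^{m-1}}{\omega_B^m}
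	= \frac{\omega^{n+1} \wedge \omega_B^{m-1}}{(n+1)\, \omega^n \wedge \omega_B^m},
	\qquad
	\nu_\omega := \frac{1}{V}\, \omega^n \wedge \omega_B^m,
\end{equation}
where $V := \int_{X_b} c_1(L)^n$. The metric is \textit{fibered Einstein} when $\kappa(\omega)$ is constant. For $c \in \real$ and $p \in [1,+\infty[$, the \textit{fibered Yang-Mills functionals} of \cite{Fin} are
\[
	\fym_{p,c}(\omega) := V \int_X |\kappa(\omega) - c|^p \, d\nu_\omega,
	\qquad
	\fym_{+\infty,c}(\omega) := \max_X |\kappa(\omega) - c|.
\]

Slopes of sheaves on $B$ are taken with respect to $\deg \fcal := \int_B c_1(\det \fcal) \wedge \omega_B^{m-1}$. Let $\mu_1^k \geq \cdots \geq \mu_{N_k}^k$, $N_k := \rk E_k$, be the Harder-Narasimhan slopes of $E_k$, counted with multiplicities. By \cite[Theorem 1.5]{Fin}, which extends a theorem of Chen \cite{Chen}, the measures $\frac{1}{N_k}\sum_i \delta[\mu_i^k/k]$ converge weakly to a probability measure $\ehn$, and
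\begin{equation}\label{eq_known1}
	\emin := \lim_{k \to \infty} \frac{\mu^k_{N_k}}{k} \leq \essinf \ehn,
	\qquad
	\emax := \lim_{k \to \infty} \frac{\mu^k_1}{k} = \esssup \ehn.
\end{equation}
By \cite[Theorems 1.7 and 1.10]{Fin}, with $\omega$ running over the forms as above,
\begin{equation}\label{eq_known2}
	\sup_\omega \min_X \kappa(\omega) = \emin,
	\qquad
	\inf_\omega \max_X \kappa(\omega) \geq \emax.
\end{equation}
In the same article, Finski proposed the following statement and proved the inequalities ``$\geq$'' in it, the first one for K\"ahler $\omega_B$.

\medskip
\noindent\textbf{Conjecture} (Finski \cite{Fin})\textbf{.} \textit{For all $c \in \real$ and $p \in [1,+\infty[$,}
\begin{align}
	\inf_\omega \fym_{p,c}(\omega) &= V \int_\real |x-c|^p \, d\ehn(x), \label{eq_conj_p}
	\\
	\inf_\omega \fym_{+\infty,c}(\omega) &= \max\big\{ |\emin - c|, |\emax - c| \big\}. \label{eq_conj_inf}
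\end{align}

He then established (\ref{eq_conj_p}) for $p=1$ and K\"ahler $\omega_B$ in \cite[Theorem 1.1]{FinWZW}. To our knowledge, the range $p>1$ has remained open apart from special families, such as projectivized vector bundles. Our first result covers all finite exponents.

\begin{thm}\label{thm_convex}
	For every convex function $\Phi : \real \to \real$, we have
	\[
		\inf_\omega \int_X \Phi(\kappa(\omega)) \, d\nu_\omega = \int_\real \Phi \, d\ehn.
	\]
	In particular, (\ref{eq_conj_p}) holds for all $p \in [1,+\infty[$, all $c \in \real$ and all Gauduchon forms $\omega_B$.
\end{thm}

The upper bound comes from a statement about the law $\eta_\omega := \kappa(\omega)_* \nu_\omega$ of the curvature.

\begin{thm}\label{thm_seq}
	For every continuous $\Psi : \real \to [1,+\infty[$, there are relatively positive metrics on $L$ whose first Chern forms $\omega_j$ satisfy, as $j \to \infty$,
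	\[
		\eta_{\omega_j} \to \ehn \text{ weakly}, \qquad
		\int \Psi \, d\eta_{\omega_j} \to \int \Psi \, d\ehn, \qquad
		\min_X \kappa(\omega_j) \to \emin.
	\]
\end{thm}

\begin{rem}\label{rem_seq}
	The first two conditions make $\Psi$ uniformly integrable, so that $\int \Phi \, d\eta_{\omega_j} \to \int \Phi \, d\ehn$ for all continuous $\Phi = O(\Psi)$. With $\Psi(x) = e^{|x|}$, we get one sequence which is minimizing for all finite $p$ and all $c$.
\end{rem}

Although $\Psi$ may grow arbitrarily fast, the maximum of $\kappa(\omega_j)$ cannot in general be brought down to $\emax$.

\begin{thm}\label{thm_counter}
	Let $B$ be an elliptic curve with its flat form $\omega_B$, let $A$ be a line bundle of degree one on $B$, and let $f : Y \to B$ be a nonconstant holomorphic map from a compact Riemann surface of genus at least two. Put $X := B \times Y$ and $L := q^*A$, where $q(b,y) := b - f(y)$, and let $\pi$ be the first projection. Then
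	\[
		\emin = \emax = 0, \qquad \text{but} \qquad \inf_\omega \max_X \kappa(\omega) = 1.
	\]
	Moreover, $\inf_\omega \fym_{+\infty,c}(\omega) = \max\{|c|, |1-c|\}$. Hence (\ref{eq_conj_inf}) fails for every $c < 1/2$.
\end{thm}

\begin{rem}
	a) The equality $\emin = \emax$ is equivalent to the \textit{asymptotic semistability} of the bundles $E_k$, see \cite[Proposition 4.5]{Fin}. So asymptotic semistability does not imply the existence of uniformly approximate fibered Einstein metrics. This disproves the converse of \cite[Theorem 1.1]{Fin}, conjectured in \cite[Remark 1.2]{Fin}.

	b) The obstruction is symplectic, and it applies to other fibered surfaces, see Proposition \ref{prop_taubes}. We have no general formula for the left-hand side of (\ref{eq_conj_inf}), and we do not know whether counterexamples exist with $\dim B \geq 2$.
\end{rem}

In this example, the form $q^*\omega_B$ has square zero. It solves the fibered Einstein equation, except that its restriction to the fibers vanishes at the critical points of $f$. This suggests how to repair (\ref{eq_conj_inf}). We call a metric on $L$ \textit{weakly admissible} if its local weights lie in the Sobolev spaces $W^{2,p}$ for all finite $p$, and its first Chern form $\omega$ is semipositive on $T^VX$ almost everywhere. For such $\omega$, let $\fym_{+\infty,c}(\omega)$ be the infimum of those $s \geq 0$ for which
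\begin{equation}\label{eq_weak_fym}
	\Big| \frac{1}{n+1}\, \omega^{n+1} \wedge \omega_B^{m-1} - c \, \omega^n \wedge \omega_B^m \Big| \leq s \, \omega^n \wedge \omega_B^m
	\quad \text{almost everywhere}.
\end{equation}
By (\ref{eq_kappa}), this extends the previous definition.

\begin{thm}\label{thm_weak}
	For every $\pi$, $L$, $\omega_B$ and $c$, the identity (\ref{eq_conj_inf}) holds when the infimum is taken over weakly admissible metrics.
\end{thm}

The proof requires us to show that the inequality in (\ref{eq_known1}) is never strict. This was known for $\dim B = 1$, see \cite[Remark 4.6]{Fin} and the references there.

\begin{thm}\label{thm_min}
	We have $\emin = \essinf \ehn$.
\end{thm}

\begin{rem}
	Theorems \ref{thm_convex}, \ref{thm_weak} and \ref{thm_min} give a Kobayashi-Hitchin correspondence for fibrations. For $c \in \real$, the following are equivalent: $\emin = \emax = c$; the infimum of $\fym_{p,c}$ vanishes for some finite $p$; it vanishes for all finite $p$; the infimum of $\fym_{+\infty,c}$ over weakly admissible metrics vanishes.
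\end{rem}

Let us describe the method and its relation to earlier work. The fibered Einstein condition goes back to Kobayashi \cite{Kob} and Feng-Liu-Wan \cite{FLW}. For vector bundles, the analogue of (\ref{eq_conj_p}) is due to Atiyah-Bott \cite{AB}, Daskalopoulos-Wentworth \cite{DW}, Sibley \cite{Sib}, Jacob \cite{Jac} and, over Gauduchon manifolds, Li-Zhang-Zhang \cite{LZZ}. In \cite{FinWZW}, the $L^1$-minimizing metrics on $L$ are obtained from almost optimal metrics on $E_k$ by dequantizing geodesic rays. We also start from almost optimal metrics on $E_k$. We use them to attach a potential with poles to each step of the Harder-Narasimhan filtration, and we glue these potentials by taking maxima, in the spirit of the test curves of Ross-Witt Nystr\"om \cite{RWN}. This recovers Finski's $L^1$ theorem and extends it to Gauduchon bases.

The curvature of the glued metric may have high peaks, which the $L^1$-norm does not see. Removing them is the main difficulty for $p>1$. We do it by approximately solving a penalized obstacle problem, cf. Berman \cite{Ber} for penalization in the Monge-Amp\`ere setting. The operator $\kappa$ is degenerate elliptic, so we add to it a small multiple of the logarithm of the fiberwise Monge-Amp\`ere operator. The key point is a second order estimate which is uniform in the small parameter.

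Theorem \ref{thm_counter} rests on an inequality of Taubes \cite{Tau}, applied to $X$ with the reversed orientation. The use of Seiberg-Witten theory for both orientations of a surface bundle appears in Kotschick \cite{Kot}, and symplectic obstructions to Hamiltonian connections of small curvature appear in Polterovich \cite{Pol}.

Section \ref{sect_poles} contains the lower bound and the gluing construction. Section \ref{sect_pde} treats the regularized equation. Theorems \ref{thm_convex} and \ref{thm_seq} are proved in Section \ref{sect_finite}, Theorems \ref{thm_weak} and \ref{thm_min} in Section \ref{sect_weak}, and Theorem \ref{thm_counter} in Section \ref{sect_sympl}, which does not use Sections \ref{sect_pde}--\ref{sect_weak}.

\section{Harder-Narasimhan filtrations and potentials with poles}\label{sect_poles}

In this section we prove the lower bound in Theorem \ref{thm_convex}, and construct metrics for which $\eta_\omega$ is close to $\ehn$ when tested against Lipschitz functions.

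We begin with notation. We put $\ddc := \frac{\sqrt{-1}}{2\pi}\partial\dbar$, and identify a real form $\alpha = \frac{\sqrt{-1}}{2\pi}\sum \alpha_{p\bar q}\, dx^p \wedge d\bar x^q$ with the Hermitian form $\alpha(\xi) = \sum \alpha_{p \bar q}\xi^p \bar\xi^q$. Let $g := m\omega_B$, so that $\alpha \wedge \omega_B^{m-1}/\omega_B^m$ is the $g$-trace of a form $\alpha$ on $B$. If $e_1, \ldots, e_m$ is a $g$-orthonormal basis at $\pi(x)$, then at $x$
\begin{equation}\label{eq_min}
	\kappa(\omega) = \min \Big\{ \sum_{i=1}^m \omega(\xi_i) \, : \, \xi_i \in T^{1,0}_xX, \ d\pi(\xi_i) = e_i \Big\},
\end{equation}
the minimum being attained at the horizontal lifts. Hence $\kappa$ is concave and nondecreasing on the cone of relatively positive forms.

Fix a relatively positive metric $h_0$ on $L$, with first Chern form $\omega_0$. Put $\omega_\phi := \omega_0 + \ddc\phi$, and let $\hcal$ be the set of smooth $\phi$ for which $\omega_\phi$ is relatively positive. We write $\kappa(\phi)$, $\nu_\phi$, $\eta_\phi$ for the objects attached to $\omega_\phi$, and
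\[
	t_- := \min_X \kappa(\omega_0), \qquad t_+ := \max_X \kappa(\omega_0).
\]
By (\ref{eq_known1}) and (\ref{eq_known2}), $\ehn$ is supported in $[t_-,t_+]$.

Next, we recall some facts about a holomorphic vector bundle $E$ on $B$. We denote by $\fcal^tE$ the term of its Harder-Narasimhan filtration which collects the slopes $\geq t$. A Hermitian metric $H$ on $E$ has mean curvature $K^E := \frac{\sqrt{-1}}{2\pi}R^E \wedge \omega_B^{m-1}/\omega_B^m$. A saturated subsheaf $\fcal \subset E$ is a subbundle outside a proper analytic subset $Z$. Let $P$ be the orthogonal projection onto it. The mean curvature of the induced metric satisfies
\begin{equation}\label{eq_cw}
	K^\fcal \leq P K^E P, \qquad \deg \fcal = \int_{B \setminus Z} \tr K^\fcal \, \omega_B^m,
\end{equation}
by the Chern-Weil formula, see Bruasse \cite{Bru} and \cite[\S 1]{LZZ}. By Li-Zhang-Zhang \cite[Theorem 1.2]{LZZ}, there is a sequence of metrics on $E$ along which the ordered eigenvalues of $K^E$ converge in $L^1(B)$ to the Harder-Narasimhan slopes of $E$.

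The next statement follows the semiclassical argument of \cite[Theorem 1.7]{Fin}.

\begin{prop}\label{prop_lower}
	For $\phi \in \hcal$ and convex $\Phi$, we have $\int \Phi \, d\eta_\phi \geq \int \Phi \, d\ehn$. In particular, $\eta_\phi$ and $\ehn$ have the same mean, which we denote by $\bar\kappa$.
\end{prop}
\begin{proof}
	Give $E_k$ the $L^2$-metric defined by $h_0e^{-\phi}$. By Ma-Zhang \cite[Theorem 0.4]{MZ}, $K^{E_k}/k$ differs by $O(1/k)$ in operator norm from the fiberwise Toeplitz operator with symbol $\kappa(\phi)$. The spectral measures of Toeplitz operators converge to the law of the symbol, see \cite[Theorem 13.13]{BG} and \cite[Proposition 2.1]{Fin}. So for continuous $\Phi$,
	\[
		\frac{1}{N_k}\int_B \tr \Phi(K^{E_k}/k) \, \omega_B^m \to \int \Phi \, d\eta_\phi.
	\]
	For affine $\Phi$, this gives equality in the proposition. For $\Phi(x) = (x-t)_+$, it gives the inequality, since (\ref{eq_cw}) for $\fcal = \fcal^{tk}E_k$ yields
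	\[
		\sum_i (\mu_i^k - tk)_+ = \deg \fcal - tk \rk \fcal \leq \int_B \tr (K^{E_k} - tk)_+ \, \omega_B^m.
	\]
	On a compact interval, every convex function is a uniform limit of positive combinations of functions of these two types.
\end{proof}

\begin{lem}\label{lem_sub}
	Let $\fcal = \fcal^tE$ and $\epsilon>0$. There is a metric on $E$ for which $K^\fcal \geq t - f$ on $B \setminus Z$, where $f \geq 0$ is continuous on $B \setminus Z$ and $\int f \omega_B^m \leq \epsilon$.
\end{lem}
\begin{proof}
	By the theorem of Li-Zhang-Zhang, we can choose the metric so that
	\[
		\int_B \tr (K^E - t)_+ \, \omega_B^m \leq \deg \fcal - t \rk \fcal + \epsilon.
	\]
	By (\ref{eq_cw}), the endomorphism $P(K^E - t)_+P - (K^\fcal - t)$ of $\fcal$ is nonnegative, and the integral of its trace is at most $\epsilon$. Take $f$ to be this trace.
\end{proof}

To pass from ranks to volumes, we use a count of leading exponents, as in the theory of Okounkov bodies \cite{LM}.

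\begin{lem}\label{lem_vol}
	Let $Y$ be a projective manifold of dimension $n$, and $\alpha$ a K\"ahler form in the class of a very ample line bundle $A$. Let $W \neq 0$ be a space of sections of some line bundle, and $\alpha_W$ the pull-back of a Fubini-Study form under $Y \dashrightarrow \mathbb{P}(W^*)$. Then the integral of $(\alpha_W + n\alpha)^n$ over the complement of the base locus of $W$ is at least $n! \dim W$.
\end{lem}
\begin{proof}
	By restricting $W$ to each component, we may assume that $Y$ is connected. On a resolution of the base ideal, $\alpha_W$ extends smoothly and represents the moving part $M$ of $W$. So the integral equals $(M+nA)^n$. As $M + nA$ is nef, this is the limit of $n! \, h^0(l(M+nA))/l^n$.

	Choose sections $\tau_0, \ldots, \tau_n$ of $A$ such that the $\tau_i/\tau_0$ are local coordinates centered at some point. Choose a basis $s_j$ of $W$ whose Taylor series there have distinct lexicographically smallest exponents $\gamma_j \in \mathbb{N}^n$. For $e \in \{0, \ldots, l-1\}^n$, the product $s_j^l \, \tau_0^{nl - |e|}\tau_1^{e_1}\cdots\tau_n^{e_n}$ defines a section of $l(M+nA)$, and its smallest exponent is $l\gamma_j + e$. These exponents are distinct, so $h^0(l(M+nA)) \geq l^n \dim W$.
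\end{proof}

We will also use a standard consequence of the weak Harnack inequality \cite[Theorem 8.18]{GT}. On a compact connected Hermitian manifold, with $\Delta$ the trace of $\ddc$, there is $C$ such that for smooth $v$,
\begin{equation}\label{eq_l1}
	\Delta v \geq -1, \quad \max v = 0 \qquad \Longrightarrow \qquad \|v\|_{L^1} \leq C.
\end{equation}

By a \textit{potential with poles} we mean a continuous function $\psi : X \to [-\infty,+\infty[$ such that, on the open set $U_\psi := \{\psi > -\infty\}$, $\psi$ is smooth and $\omega_\psi$ is relatively positive. Then $\kappa(\psi)$ and $\nu_\psi$ are defined on $U_\psi$. We allow $U_\psi$ to be empty.

\begin{prop}\label{prop_poles}
	For $t \in \real$ and $\epsilon > 0$, there is a potential with poles $\psi \leq 0$ such that $\kappa(\psi) \geq t$ on $U_\psi$ and $\nu_\psi(U_\psi) > \ehn(]t,+\infty[) - \epsilon$.
\end{prop}
\begin{proof}
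	We may assume that $\ehn(]t,+\infty[) \geq \epsilon$, as otherwise $\psi \equiv -\infty$ works. Choose $t'>t$ with $\ehn(]t',+\infty[) > \ehn(]t,+\infty[) - \epsilon$. For large $k$, apply Lemma \ref{lem_sub} to $\fcal := \fcal^{t'k}E_k \neq 0$. Increasing $f$ slightly, we get a metric $H$ on $E_k$ with $K^\fcal \geq t'k - f$, where $f \geq 0$ is smooth on $B \setminus Z$ and $\int f \omega_B^m \leq 1$.

	We first remove $f$ by a conformal change. Let $\Delta_B$ be the $g$-trace of $\ddc$. As $\omega_B$ is Gauduchon, its image consists of the functions of mean zero. By a locally finite partition of unity on $B \setminus Z$, write $f = \sum f_j$ with $f_j \geq 0$ smooth and compactly supported. Solve $\Delta_B v_j = f_j - \int f_j \omega_B^m$ with $\max v_j = 0$. By (\ref{eq_l1}), $\sum v_j$ converges in $L^1$. The sum is nonpositive, and on $B \setminus Z$ it is smooth by elliptic regularity, with Laplacian at least $f-1$. Add to it a small multiple of a quasi-plurisubharmonic function which is smooth outside $Z$ and has logarithmic poles along $Z$, see \cite[Lemma 2.1]{DP}. We obtain a smooth function $v$ on $B \setminus Z$, tending to $-\infty$ along $Z$, with $\Delta_B v \geq f-2$. The metric $He^{-v}$ on $\fcal$ has mean curvature at least $t'k-2$.

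	Let $a = na_0$, where $L^{a_0}$ is relatively very ample. Over $b \notin Z$, put
	\[
		\psi := \frac{1}{k+a}\Big( \log \sum_i |s_i|^2_{h_0^k} + v(b) \Big),
	\]
	where $s_i$ is an $H$-orthonormal basis of $\fcal_b$. Over $Z$, put $\psi := -\infty$. The sum is bounded because $H$ is smooth on $E_k$, so $\psi$ is continuous. On $U_\psi$ we have
	\[
		(k+a)\, \omega_\psi = \iota^*\omega_{FS} + a\omega_0,
	\]
	where $\iota : U_\psi \to \mathbb{P}(\fcal^*)$ is the Kodaira map over $B \setminus Z$, and $\omega_{FS}$ is the first Chern form of $\mathscr{O}(1)$ for the metric $He^{-v}$. In particular, $\psi$ is a potential with poles.

	The function $\kappa(\omega_{FS})$ is bounded below by the least eigenvalue of the mean curvature, see \cite[Lemma 3.3]{Fin}. Since $d\iota$ sends lifts of $e_i$ to lifts of $e_i$, (\ref{eq_min}) gives $(k+a)\kappa(\psi) \geq t'k - 2 + at_-$. Thus $\kappa(\psi) \geq t$ for large $k$. Lemma \ref{lem_vol}, applied on each fiber, gives
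	\[
		\nu_\psi(U_\psi) \geq \frac{n! \rk \fcal}{V (k+a)^n}.
	\]
	As $N_k \sim Vk^n/n!$, the lower limit of the right-hand side is at least $\ehn(]t',+\infty[)$. It remains to fix a large $k$ and subtract a constant from $\psi$.
\end{proof}

We glue these potentials with the regularized maximum $\rmax$ of \cite[Lemma I.5.18]{Dem}. It is smooth, convex and nondecreasing, it commutes with adding a constant to all arguments, and it lies between $\max$ and $\max + 1$. An argument which is at least $2$ below the maximum can be omitted, and $\rmax(x) = x$. So it makes sense for potentials with poles. By convexity, $\omega_{\rmax(\psi_1, \ldots, \psi_N)}$ dominates at each point a convex combination of those $\omega_{\psi_j}$ which cannot be omitted there. Hence $\rmax$ preserves relative positivity and, by (\ref{eq_min}), lower bounds on $\kappa$.

The following is a version of the comparison principle of Bedford-Taylor \cite{BT}.

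\begin{lem}\label{lem_comp}
	Let $u,v$ be smooth on an open set $U \subset X$, with $\omega_u, \omega_v$ relatively positive. Assume that $\Omega := \{u<v\}$ is relatively compact in $U$. Then $\nu_v(\Omega) \leq \nu_u(\Omega)$. If, moreover, $\kappa(u), \kappa(v) \geq a$ for some $a \in \real$, then
	\[
		\int_\Omega (\kappa(v) - a) \, d\nu_v \leq \int_\Omega (\kappa(u) - a) \, d\nu_u.
	\]
\end{lem}
\begin{proof}
	Let $w := \epsilon \rmax(u/\epsilon, v/\epsilon - 3)$. Then $w-u$ has compact support in $\Omega$, and $w = v - 3\epsilon$ on $\{v > u + 5\epsilon\}$. The forms $\omega_B^m$ and $\omega_B^{m-1}$ are $\ddc$-closed. So Stokes' formula and (\ref{eq_kappa}) show that $\nu_w$ and $\nu_u$ have the same mass on $\Omega$, and so do $(\kappa(w)-a)\nu_w$ and $(\kappa(u)-a)\nu_u$. Under the respective assumptions, the measures attached to $w$ are nonnegative. Restrict them to $\{v > u+5\epsilon\}$ and let $\epsilon \to 0$.
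\end{proof}

Taking $u=0$ and $v = \psi + R$ with $R \to \infty$, we see that $\nu_\psi(U_\psi) \leq 1$ for every potential with poles. The next proof uses a quantitative form of the monotonicity of Monge-Amp\`ere masses, cf. \cite[Theorem 1.16]{BEGZ}. The uniformity of $T$ will be needed in Section \ref{sect_weak}.

\begin{lem}\label{lem_glue}
	For $N \geq 1$, $R>0$ and $\epsilon \in ]0,1[$, there is $T>0$ with the following property. Let $t_- = t_0 \leq t_1 \leq \cdots \leq t_N$, and let $\psi_1, \ldots, \psi_N \leq 0$ be potentials with poles such that $\kappa(\psi_j) \geq t_j$ on $\{\psi_j > -T\}$. Then there is $\psi \in \hcal$ with $\kappa(\psi) \geq t_-$ and
	\[
		\nu_\psi\{\kappa(\psi) \geq t_j\} \geq \nu_{\psi_j}\{\psi_j > -R\} - \epsilon, \qquad j = 1, \ldots, N.
	\]
\end{lem}
\begin{proof}
	Let $\tau := 2^{-n}\epsilon$ and $T_N := 0$. Define $R_j := (T_j + R + 1)/\tau$ and $T_{j-1} := R_j + 3$ by descending induction, and let $T := T_0 + 3$. With $\psi_0 := 0$, put
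	\[
		\rho_j := \rmax(\psi_j - T_j, \ldots, \psi_N - T_N), \qquad \psi := \rho_0.
	\]
	One argument of $\rho_0$ is the constant $-T_0$. So $\psi \in \hcal$, and $\psi_j$ can be omitted near any point where $\psi_j \leq -T$. Hence $\kappa(\psi) \geq t_-$. On the open set $O_j := \{\rho_j > -R_j\}$, the arguments of index less than $j$ can be omitted. Thus $\psi = \rho_j$ and $\kappa(\psi) \geq t_j$ on $O_j$.

	To bound the mass of $O_j$, let $u := (1-\tau)\rho_j$ and $v := \psi_j + R + 1$ on $U_{\psi_j}$. From $\psi_j - T_j \leq \rho_j \leq 1$, we get
	\[
		\{\psi_j > -R\} \subset \{u<v\} \subset O_j \cap \{\psi_j > -R_j - R - 1\}.
	\]
	So Lemma \ref{lem_comp} applies, and $\nu_{\psi_j}\{\psi_j > -R\} \leq \nu_u(O_j)$. Expanding $((1-\tau)\omega_{\rho_j} + \tau\omega_0)^n$ on the fibers gives $\nu_u \leq \nu_{\rho_j} + 2^n\tau\,\nu_{\rho_j/2}$. As $\nu_{\rho_j/2}$ has mass at most one, $\nu_u(O_j) \leq \nu_\psi(O_j) + \epsilon$.
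\end{proof}

Since the mean of $\kappa$ is fixed, such one-sided bounds determine the limiting law.

\begin{lem}\label{lem_tails}
	Let $\phi_j \in \hcal$ have $\kappa(\phi_j)$ uniformly bounded below. Assume that for all $t \in \real$, $\liminf \eta_{\phi_j}(]t,+\infty[) \geq \ehn(]t,+\infty[)$. Then $\int \Phi \, d\eta_{\phi_j} \to \int \Phi \, d\ehn$ for every Lipschitz $\Phi$.
\end{lem}
\begin{proof}
	Let $D_j(t) := \eta_{\phi_j}(]t,+\infty[) - \ehn(]t,+\infty[)$. The negative part of $D_j$ is bounded, is supported in a fixed compact interval, and tends to zero pointwise. By Proposition \ref{prop_lower}, $\int D_j \, dt = 0$. So $D_j \to 0$ in $L^1(\real)$. The difference of the two integrals is $\int \Phi' D_j \, dt$.
\end{proof}

For K\"ahler $\omega_B$, the convergence in the next statement is due to Finski \cite{FinWZW}.

\begin{prop}\label{prop_l1}
	There are $\psi_j \in \hcal$ with $\kappa(\psi_j) \geq t_-$ such that $\int \Phi \, d\eta_{\psi_j} \to \int \Phi \, d\ehn$ for every Lipschitz $\Phi$.
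\end{prop}
\begin{proof}
	For $j \geq 2$, let $t_i := t_- + i/j$, $i = 0, \ldots, N$, where $t_N > t_+$. Apply Proposition \ref{prop_poles} to each $t_i$ with $\epsilon = 1/j$. Then apply Lemma \ref{lem_glue} with the same $\epsilon$ and large $R$. We get $\psi_j \in \hcal$ with $\kappa(\psi_j) \geq t_-$ and $\eta_{\psi_j}([t_i,+\infty[) \geq \ehn(]t_i,+\infty[) - 2/j$ for all $i$. Therefore $\eta_{\psi_j}(]t,+\infty[) \geq \ehn(]t + 1/j,+\infty[) - 2/j$ for all $t$, and Lemma \ref{lem_tails} applies.
\end{proof}

\section{Elliptic regularization of the horizontal mean curvature}\label{sect_pde}

The aim of this section is to solve equations $\kappa(\phi) = \theta(\cdot,\phi)$ approximately, with control on second derivatives. We first introduce the norm in which this control holds.

Let $\mathcal{E} \subset {\rm Hom}(\pi^*T^{1,0}B, T^{1,0}X)$ be the holomorphic subbundle of maps $\sigma$ such that $d\pi \circ \sigma = s \cdot {\rm Id}$ for some $s = s(\sigma) \in \comp$. Let $\mathcal{V} \subset \mathcal{E}$ be the subbundle $\{s=0\}$ of maps with vertical image. A real $(1,1)$-form $\alpha$ on $X$ defines a Hermitian form on $\mathcal{E}$ by
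\[
	\alpha[\sigma] := \sum_{i=1}^m \alpha(\sigma e_i).
\]
Let $\zeta$ be the smooth section of $\mathcal{E}$ given by the $\omega_0$-horizontal lift. Let $\chi := (\omega_0)_V + \pi^*g$, which is a Hermitian metric on $X$. Each $\sigma$ can be written as $s\zeta + v$ with $v \in \mathcal{V}$, and then $\chi[\sigma] = m|s|^2 + |v|^2$, where $|v|^2 := \chi[v]$. For a smooth function $u$, we put
\[
	\|u\|_* := \max_X |u| + \max_{\chi[\sigma] = 1} \big| \ddc u[\sigma] \big|.
\]
This norm bounds the vertical and mixed components of $\ddc u$ and the trace of its horizontal component. In particular, it bounds the $\chi$-Laplacian of $u$, and so the norms of $u$ in $W^{2,p}$, $p<+\infty$, and in $\mathscr{C}^1$. By (\ref{eq_min}), $\kappa(\phi) \leq \omega_\phi[\zeta]$, so $\|\phi\|_*$ also bounds $\kappa(\phi)$ from above.

\begin{thm}\label{thm_approx}
	Let $\theta : X \times \real \to \real$ be smooth, with derivative in the second variable lying between two positive constants. For every $\gamma>0$, there is a sequence $\phi_l \in \hcal$, bounded for $\|\cdot\|_*$, such that

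	a) $\kappa(\phi_l) \geq \theta(\cdot,\phi_l) - \gamma$ on $X$;

	b) $\nu_{\phi_l}\{\kappa(\phi_l) > \theta(\cdot,\phi_l) + \gamma\} \to 0$, as $l \to \infty$;

	c) if $\psi \in \hcal$ satisfies $\kappa(\psi) \geq \theta(\cdot,\psi) + \gamma$, then $\phi_l \geq \psi$ for all large $l$.
\end{thm}

For $\delta \in ]0,1]$ and $\phi \in \hcal$, we define
\[
	F(\phi) = F_\delta(\phi) := \kappa(\phi) + \delta \log \frac{\nu_\phi}{\nu_0}.
\]
The ratio $\nu_\phi/\nu_0$ is the product of the eigenvalues $\lambda_1, \ldots, \lambda_n$ of $\omega_\phi$ with respect to $\omega_0$ on $T^VX$. Thus $F$ is nondecreasing in $\omega_\phi$. At a given point, let $\xi_1, \ldots, \xi_m$ be the $\omega_\phi$-horizontal lifts of $e_1, \ldots, e_m$. Let $\xi_{m+1}, \ldots, \xi_{m+n}$ be an $\omega_\phi$-orthonormal vertical basis multiplied by $\sqrt\delta$. The linearization of $F$ at $\phi$ is the elliptic operator
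\[
	\lcal u := \sum_{\ell=1}^{m+n} \ddc u(\xi_\ell).
\]
Let $\varrho$ be the global form given locally by $\ddc \log\det (\omega_0|_{T^VX})$, the determinant being taken in a holomorphic frame.

\begin{lem}\label{lem_bochner}
	There is $C_B \geq 0$, depending only on $\omega_B$, such that for any $\phi \in \hcal$ and any local holomorphic section $\sigma$ of $\mathcal{E}$ with constant $s = s(\sigma)$,
	\[
		\lcal\big(\omega_\phi[\sigma]\big) \geq \big(\ddc F(\phi) + \delta\varrho\big)[\sigma] - C_B \big( \omega_\phi[\sigma] - |s|^2\kappa(\phi) \big).
	\]
\end{lem}
\begin{proof}
	By homogeneity and continuity in $\sigma$, we may assume that $s=1$. Fix $x \in X$, and take coordinates $(z,w)$ centered at $x$ with $\pi(z,w) = z$. The indices $i,j,k,l$ refer to $z$, the indices $a,b$ to $w$, and $p,q$ to both; repeated indices are summed. We choose $z$ so that $g^{i\bar j}(0) = \delta_{ij}$, with the first two derivatives of $g^{i \bar j}$ at $0$ bounded in terms of $\omega_B$ only. Write $\omega_\phi = \ddc u$ and $\sigma(\partial_k) = \partial_k + \sigma_k^a\partial_a$. Replacing $w$ by a linear function of $(z,w)$, we arrange that $\sigma_k^a(x) = 0$ and $u_{a\bar b}(x) = \delta_{ab}$.

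	In this proof, $\xi_i = \xi_i^p\partial_p = \partial_i + \xi_i^a\partial_a$ is the horizontal lift of $\partial_i$ near $x$. It is determined by $u_{p\bar b}\xi_i^p = 0$. We have $\kappa(\phi) = g^{i\bar j}c_{i\bar j}$, where $c_{i\bar j} := u_{p\bar q}\xi_i^p\bar\xi_j^q$. At $x$,
	\[
		u_{i \bar a} = -\xi_i^a, \qquad u_{k\bar l} - c_{k\bar l} = \xi_k^a\bar\xi_l^a, \qquad \omega_\phi[\sigma] - \kappa(\phi) = \sum |\xi_i^a|^2.
	\]
	Put $P_{kia} := u_{kp\bar a}\xi_i^p$ and $R_{kia} := u_{ka\bar q}\bar\xi_i^q$. Differentiating $u_{p\bar b}\xi_i^p = 0$ gives $\partial_k\xi_i^a = -P_{kia}$ and $\partial_{\bar k}\xi_i^a = -\overline{R_{kia}}$ at $x$. The derivatives of $\xi_i$ are vertical, so $\partial_k c_{i\bar j} = u_{kp\bar q}\xi_i^p\bar\xi_j^q$ near $x$. With $D := \sum_k \partial_k\partial_{\bar k}$, we deduce that at $x$
	\begin{align*}
		Dc_{i\bar i} &= u_{k\bar kp\bar q}\,\xi_i^p\bar\xi_i^q - |P|^2 - |R|^2,
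		\\
		D\log\det(u_{a\bar b}) &= u_{k\bar ka\bar a} - \sum |u_{kb\bar a}|^2.
	\end{align*}
	Let $G := \kappa(\phi) + \delta\log\det(u_{a\bar b})$, so that $DG = (\ddc F(\phi) + \delta\varrho)[\sigma]$ at $x$. Since $g$ depends only on $z$, the Leibniz rule gives
	\begin{equation}\label{eq_b1}
	\begin{aligned}
		\lcal(g^{k\bar l}u_{k\bar l}) - DG
		={}& |P|^2 + |R|^2 + \delta\sum|u_{kb\bar a}|^2 + (Dg^{k\bar l})\,\xi_k^a\bar\xi_l^a
		\\
		&+ 2\re\Big( \partial_{\bar i}g^{k\bar l} \cdot \big( \xi_i(u_{k\bar l}) - \partial_i c_{k\bar l} \big) \Big).
	\end{aligned}
	\end{equation}
	Writing $\partial_{\bar l} = \bar\xi_l - \bar\xi_l^a\partial_{\bar a}$, we find
	\begin{equation}\label{eq_b2}
		\xi_i(u_{k\bar l}) = u_{ki\bar q}\bar\xi_l^q + \xi_i^aR_{kla} - \bar\xi_l^aP_{kia},
		\qquad
		\partial_ic_{k\bar l} = u_{ik\bar q}\bar\xi_l^q + \xi_k^aR_{ila}.
	\end{equation}
	The first terms cancel in the difference.

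	Next, $\omega_\phi[\sigma] - g^{k\bar l}u_{k\bar l} = 2\re(g^{k\bar l}u_{a\bar l}\sigma_k^a) + g^{k\bar l}u_{a\bar b}\sigma_k^a\bar\sigma_l^b$. As the $\sigma_k^a$ are holomorphic and vanish at $x$, applying $\lcal$ to this function gives at $x$
	\begin{equation}\label{eq_b3}
	\begin{aligned}
		&2\re\Big( \xi_i(\sigma_k^a)\big( \overline{P_{kia}} - \partial_{\bar i}g^{k\bar l}\,\bar\xi_l^a \big) + \delta\,\partial_b\sigma_k^a \, \overline{u_{kb\bar a}} \Big)
		\\
		&\qquad + \sum|\xi_i(\sigma_k^a)|^2 + \delta\sum|\partial_b\sigma_k^a|^2.
	\end{aligned}
	\end{equation}
	Put $\tilde P_{kia} := P_{kia} + \xi_i(\sigma_k^a)$. Combining (\ref{eq_b1}), (\ref{eq_b2}) and (\ref{eq_b3}), we obtain
	\begin{align*}
		\lcal(\omega_\phi[\sigma]) - DG
		={}& |\tilde P|^2 + |R|^2 + \delta\sum|u_{kb\bar a} + \partial_b\sigma_k^a|^2 + (Dg^{k\bar l})\,\xi_k^a\bar\xi_l^a
		\\
		&+ 2\re\Big( \partial_{\bar i}g^{k\bar l} \cdot \big( \xi_i^aR_{kla} - \xi_k^aR_{ila} - \bar\xi_l^a\tilde P_{kia} \big) \Big).
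	\end{align*}
	By the Cauchy-Schwarz inequality, the right-hand side is at least $-C_B\sum|\xi_i^a|^2$.
\end{proof}

\begin{prop}\label{prop_resolvent}
	For every $M>0$, there is $\Lambda_0>0$ with the following property. Let $\Lambda \geq \Lambda_0$, $\delta \in ]0,1]$, $\phi' \in \hcal$ and $h \in \mathscr{C}^\infty(X)$, with $|F_\delta(\phi')| \leq M$ and $|h| \leq M$. Then the equation
	\begin{equation}\label{eq_resolvent}
		F_\delta(\phi) = h + \Lambda(\phi - \phi')
	\end{equation}
	has a solution $\phi \in \hcal$. It satisfies
	\begin{equation}\label{eq_c0}
		\Lambda \max|\phi - \phi'| \leq \max|F_\delta(\phi') - h|,
	\end{equation}
	and $\|\phi\|_*$ is bounded in terms of $M$, $\Lambda$ and upper bounds for $\|\phi'\|_*$ and $\|h\|_*$, independently of $\delta$.
\end{prop}
\begin{proof}
	We first prove the estimates for an arbitrary solution $\phi \in \hcal$. We denote by $C'$ constants with the dependence allowed in the statement. All constants may depend on $\omega_0$ and $\omega_B$.

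	\textit{Step 1: the uniform bound and a barrier.}
	At a maximum of $\phi - \phi'$ we have $F(\phi) \leq F(\phi')$, and at a minimum the opposite inequality holds. This gives (\ref{eq_c0}). Hence $|F(\phi)| \leq 3M$ and $|\phi| \leq C'$. Put
	\[
		\mathcal{T} := \sum_{\ell=1}^{m+n}\chi(\xi_\ell), \qquad \mathcal{G} := \sum_{\ell=1}^{m+n}|\xi_\ell(\phi)|^2.
	\]
	We have $\sum\omega_\phi(\xi_\ell) = \kappa(\phi) + n\delta$ and $\sum\omega_0(\xi_\ell) = \kappa(\omega_0) + \mathcal{T} - m$. Since $\log y \leq y/2$,
	\[
		\kappa(\phi) = F(\phi) + \delta\sum_a\log\lambda_a^{-1} \leq 3M + \frac{\delta}{2}\sum_a\lambda_a^{-1} \leq 3M + \frac{\mathcal{T}}{2}.
	\]
	Therefore, with $C_M := 3M + n + m + |t_-|$,
	\begin{equation}\label{eq_barrier}
		\lcal\phi \leq C_M - \mathcal{T}/2.
	\end{equation}

	\textit{Step 2: the second order estimate.}
	Let $\tilde\phi := \phi - \min\phi$. For constants $A, A' \geq 1$ to be chosen, consider the Hermitian metric on $\mathcal{E}$ given by
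	\[
		\Gamma(s\zeta + v) := e^{A\tilde\phi}|v|^2 + A'\big(2 - e^{-\tilde\phi}\big)|s|^2.
	\]
	The first weight is that of Yau's estimate \cite{Yau}. The second is concave in $\phi$ in order to absorb a gradient term, a device similar to that of Phong-Sturm \cite{PS}.

	Let $Q>0$ be the maximum of $\omega_\phi[\sigma]$ over the unit sphere bundle of $\Gamma$, attained at $\sigma \in \mathcal{E}_x$. Extend $\sigma$ to a local holomorphic section with constant $s$. Then $v := \sigma - s\zeta$ is a smooth section of $\mathcal{V}$, and $\dbar v = -s\,\dbar\zeta$, where $\dbar\zeta$ is a fixed $\mathcal{V}$-valued form. Let $\nabla$ and $\Theta$ be the Chern connection and the curvature of $\mathcal{V}$ for the metric $\|\cdot\|^2 := e^{A\tilde\phi}|\cdot|^2$. Adding to $\sigma$ a holomorphic section of $\mathcal{V}$ vanishing at $x$, we arrange that $\nabla^{1,0}v(x) = 0$. For a $(1,0)$-vector $\xi$ at $x$, extended with constant coefficients, we then have
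	\[
		\xi\bar\xi\|v\|^2 = \|\nabla_{\bar\xi}v\|^2 + 2\re\langle\nabla_\xi\nabla_{\bar\xi}v, v\rangle - \langle\Theta(\xi,\bar\xi)v,v\rangle.
	\]
	Here $\nabla^{1,0} = \nabla_0^{1,0} + A\,\partial\phi$ and $\Theta = \Theta_0 - A\,\partial\dbar\phi$, where $\nabla_0, \Theta_0$ belong to the fixed metric $|\cdot|$. So the right-hand side is at most $e^{A\tilde\phi}$ times
	\[
		C|s|^2\chi(\xi) + C|s||v|\Big( \chi(\xi) + A|\xi(\phi)|\sqrt{\chi(\xi)} \Big) + |v|^2\big( C\chi(\xi) + A\,\ddc\phi(\xi) \big),
	\]
	where $C$ depends only on $\omega_0$ and $\omega_B$. Summing over the $\xi_\ell$, we get $C_1 \geq 1$, depending only on $\omega_0$ and $\omega_B$, such that at $x$
	\[
		\lcal\big(e^{A\tilde\phi}|v|^2\big) \leq e^{A\tilde\phi}\Big( |v|^2(C_1\mathcal{T} + A\lcal\phi) + C_1|s|^2(\mathcal{T} + A^2\mathcal{G}) \Big).
	\]
	By (\ref{eq_barrier}), we also have $\lcal(-e^{-\tilde\phi}) \leq e^{-\tilde\phi}(C_M - \mathcal{T}/2 - \mathcal{G})$. We choose
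	\[
		A := 2C_1, \qquad A' := C_1(2 + A^2)\,e^{(A+1)\osc\phi}.
	\]
	Using (\ref{eq_barrier}) again, the terms containing $\mathcal{T}$ and $\mathcal{G}$ have a nonpositive sum, and
	\begin{equation}\label{eq_gamma}
		\lcal(\Gamma(\sigma)) \leq AC_M\,\Gamma(\sigma) = AC_M \quad \text{at } x.
	\end{equation}

	The metric $\Gamma$ is equivalent to $\chi[\cdot]$ with constants $C'$. In particular, $\lambda_a \leq C'Q$, and so $\kappa(\phi) \geq -C'\log(2+Q)$ on $X$. By (\ref{eq_resolvent}), $\ddc F(\phi) = \Lambda\omega_\phi - \Lambda\omega_{\phi'} + \ddc h$. Lemma \ref{lem_bochner} now gives
	\begin{equation}\label{eq_omega}
		\lcal(\omega_\phi[\sigma]) \geq (\Lambda - C_B)\,Q - C'\log(2+Q) \quad \text{at } x.
	\end{equation}
	The function $\omega_\phi[\sigma] - Q\,\Gamma(\sigma)$ has a local maximum at $x$. Thus (\ref{eq_gamma}) and (\ref{eq_omega}) imply
	\[
		(\Lambda - C_B - AC_M)\,Q \leq C'\log(2+Q).
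	\]
	We set $\Lambda_0 := C_B + AC_M + 1$, and conclude that $Q \leq C'$. On the other hand, (\ref{eq_min}) gives $\omega_\phi[\sigma] \geq |s|^2\kappa(\phi) \geq -C'|s|^2$ on all of $\mathcal{E}$. Hence $\|\phi\|_* \leq C'$.

	\textit{Step 3: existence.}
	We fix $\delta$ and use the continuity method, replacing $h$ by $h_t := th + (1-t)F(\phi')$, $t \in [0,1]$. Note that $|h_t| \leq M$, and that $\phi'$ is a solution for $t=0$. The operator $\lcal - \Lambda$ is invertible between H\"older spaces. So the set of $t$ for which a solution exists is open, the solutions being smooth by elliptic regularity.

	By Step 2, $\|\phi\|_*$ is bounded uniformly in $t$. Thus $\kappa(\phi)$ and the $\lambda_a$ are bounded above. From $\delta\sum\log\lambda_a = F(\phi) - \kappa(\phi)$, the $\lambda_a$ are also bounded away from zero. As the mixed components of $\omega_\phi$ are bounded, so are the horizontal lifts. Now observe that
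	\[
		F(\phi) = \min_{\xi', \beta}\Big\{ \sum_{i=1}^m\omega_\phi(\xi'_i) + \delta\Big( \tr_\beta(\omega_\phi|_{T^VX}) + \log\frac{\det\beta}{\det(\omega_0|_{T^VX})} - n \Big) \Big\},
	\]
	where $\xi'_i$ runs over the lifts of $e_i$, and $\beta$ over the Hermitian metrics on $T^V_xX$. The minimum is attained at the horizontal lifts and at $\beta = \omega_\phi|_{T^VX}$, so the parameters can be restricted to a compact set independent of $t$. In each chart, $\phi$ therefore solves a fixed concave, uniformly elliptic Bellman equation with smooth coefficients, whose right-hand side is bounded in $\mathscr{C}^1$. For such equations, the interior $\mathscr{C}^{2,\alpha}$-norm is bounded, for some $\alpha>0$, in terms of the sup-norm of the solution and the $\mathscr{C}^\alpha$-norm of the right-hand side. This is the Evans-Krylov theorem in Caffarelli's form, see \cite[Theorems 6.6 and 8.1]{CC}. Schauder estimates then bound all derivatives of $\phi$, and the set of $t$ is closed.
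\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_approx}]
	Let the derivative of $\theta$ in the second variable lie in $[\gamma_0,\gamma_1]$, $\gamma_0>0$. Put
	\[
		r_0 := \max|\kappa(\omega_0) - \theta(\cdot,0)|, \qquad M := 1 + r_0 + \max_{x \in X, \, |u| \leq r_0/\gamma_0}|\theta(x,u)|,
	\]
	and fix $\Lambda \geq \max\{\Lambda_0(M), \gamma_1\}$. For $\delta \in ]0,1]$, we start from $u_0 := 0$ and solve successively
	\[
		F_\delta(u_{j+1}) = \theta(\cdot,u_j) + \Lambda(u_{j+1} - u_j).
	\]
	Let $r_j := \max|F_\delta(u_j) - \theta(\cdot,u_j)|$. By (\ref{eq_c0}) and the mean value theorem,
	\[
		\Lambda|u_{j+1} - u_j| \leq r_j, \qquad r_{j+1} \leq (1 - \gamma_0/\Lambda)\,r_j.
	\]
	Hence $|u_j| \leq r_0/\gamma_0$, and Proposition \ref{prop_resolvent} applies at every step with the same $M$.

	After a number of steps independent of $\delta$, we reach a potential $\phi$ with
	\begin{equation}\label{eq_almost}
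		\Big| \kappa(\phi) + \delta\log\frac{\nu_\phi}{\nu_0} - \theta(\cdot,\phi) \Big| \leq \frac{\gamma}{2}.
	\end{equation}
	A bound on $\|u_j\|_*$ gives a $\mathscr{C}^1$-bound, and so a bound on $\|\theta(\cdot,u_j)\|_*$. By induction, $\|\phi\|_*$ is bounded independently of $\delta$.

	We let $\delta \to 0$ along a sequence. As $\nu_\phi/\nu_0$ is uniformly bounded above, (\ref{eq_almost}) gives a) for small $\delta$. On the set in b), we have $\nu_\phi/\nu_0 \leq e^{-\gamma/(2\delta)}$, which proves b). For $\psi$ as in c) and small $\delta$, at a minimum point of $\phi - \psi$ we have
	\[
		\theta(\cdot,\phi) + \gamma/2 \geq F_\delta(\phi) \geq F_\delta(\psi) \geq \theta(\cdot,\psi) + \gamma/2.
	\]
	So this minimum is nonnegative.
\end{proof}

\section{Truncation of the curvature and finite exponents}\label{sect_finite}

We now prove Theorems \ref{thm_convex} and \ref{thm_seq}. The idea is to use a potential $\psi$ from Proposition \ref{prop_l1} as an obstacle. We look for $\phi \geq \psi$ whose curvature is at most a fixed level $t_*$, and equals $t_*$ where $\phi$ leaves the obstacle. The comparison principle then shows that $\phi$ leaves the obstacle only on a set of small mass. We put
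\[
	a := t_- - 1, \qquad t_* := a + 2^{n+1}(t_+ - a + 1) > t_+ + 1.
\]
It is essential that $t_*$ does not depend on $\psi$.

\begin{prop}\label{prop_trunc}
	Let $\psi \in \hcal$ satisfy $\kappa(\psi) \geq t_-$, and put $e(\psi) := \int(x - t_+)_+ \, d\eta_\psi(x)$. For $\epsilon \in ]0,1[$ and continuous $\Psi \geq 1$, there is $\phi \in \hcal$ with $\kappa(\phi) \geq t_- - \epsilon$, such that
	\begin{gather}
		\int_{x > t_* + 2}\Psi(x) \, d\eta_\phi(x) \leq \epsilon, \label{eq_tr1}
		\\
		\eta_\phi(]t - 2\epsilon,+\infty[) \geq \eta_\psi([t,+\infty[) - e(\psi) - \epsilon \quad \text{for all } t \leq t_+. \label{eq_tr2}
	\end{gather}
\end{prop}
\begin{proof}
	Choose a smooth nondecreasing $\beta_0 : \real \to \real$ with $\beta_0(x) = x$ for $x \leq t_+$ and $\beta_0(x) \leq \min\{x, t_+ + 1\}$ for all $x$. Put $\beta := \beta_0(\kappa(\psi))$. Choose also a smooth nondecreasing $\vartheta$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,+\infty[$. Fix $r \in ]0,\epsilon/2]$ so small that for all $t \in \real$,
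	\begin{equation}\label{eq_vt}
		v_t := \psi - r + 3r\,\vartheta\Big(1 + \frac{\beta - t}{\epsilon}\Big) \in \hcal
		\qquad \text{and} \qquad
		\nu_{v_t} \geq (1-\epsilon)\nu_\psi.
	\end{equation}
	This is possible, as the last summand of $v_t$ is $O(r)$ in $\mathscr{C}^2$, uniformly in $t$. Let $\gamma_0 := 1/(1 + \osc\psi)$. We apply Theorem \ref{thm_approx} with $\gamma := \gamma_0r \leq r$ and
	\[
		\theta(\cdot,u) := \beta + (t_* - \beta)\,\vartheta\Big(\frac{u - \psi}{r}\Big) + \gamma_0(u - \psi),
	\]
	and take $\phi := \phi_l$ for large $l$. Let $\Omega := \{\phi > \psi + r\}$.

	Since $\theta(\cdot,\psi - r) + \gamma = \beta \leq \kappa(\psi)$, part c) gives $\phi \geq \psi - r$. Then part a) gives
	\begin{equation}\label{eq_tr3}
		\kappa(\phi) \geq \beta - \epsilon \geq t_- - \epsilon \ \text{ on } X, \qquad \kappa(\phi) \geq t_* \ \text{ on } \Omega.
	\end{equation}
	At a maximum point of $\phi$ we have $\kappa(\phi) \leq t_+$, so this point is not in $\Omega$. Hence $\phi - \psi \leq \osc\psi + 1$ on $X$, and $\theta(\cdot,\phi) \leq t_* + 1$. By part b), the mass of $\{\kappa(\phi_l) > t_* + 2\}$ tends to zero, while $\kappa(\phi_l)$ is bounded above independently of $l$. This proves (\ref{eq_tr1}) for large $l$.

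	To estimate the mass of $\Omega$, we apply the second part of Lemma \ref{lem_comp} to $u := \psi + r$ and $v := (\phi + u)/2$, for which $\{u<v\} = \Omega$. We have $\nu_v \geq 2^{-n}\nu_\psi$. By concavity and (\ref{eq_tr3}), $\kappa(v) - a$ is nonnegative on $X$ and at least $(t_* - a)/2$ on $\Omega$. Therefore
	\[
		2^{-n-1}(t_* - a)\,\nu_\psi(\Omega) \leq \int_\Omega(\kappa(\psi) - a) \, d\nu_\psi \leq (t_+ - a)\,\nu_\psi(\Omega) + e(\psi).
	\]
	By the choice of $t_*$, this says that $\nu_\psi(\Omega) \leq e(\psi)$.

	Finally, $\phi \geq \psi - r$ and (\ref{eq_tr3}) give
	\[
		\{\beta \geq t\} \setminus \Omega \subset \{\phi < v_t\} \subset \{\beta > t - \epsilon\} \subset \{\kappa(\phi) > t - 2\epsilon\}.
	\]
	By the first part of Lemma \ref{lem_comp} and (\ref{eq_vt}),
	\[
		\nu_\phi\{\phi < v_t\} \geq \nu_{v_t}\{\phi < v_t\} \geq \nu_\psi\{\beta \geq t\} - e(\psi) - \epsilon.
	\]
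	For $t \leq t_+$ we have $\{\beta \geq t\} = \{\kappa(\psi) \geq t\}$, and (\ref{eq_tr2}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_seq}]
	Let $\psi_j$ be given by Proposition \ref{prop_l1}. Then $\eta_{\psi_j} \to \ehn$ weakly, and $e(\psi_j) \to 0$ because $\ehn$ is supported in $[t_-,t_+]$. Let $\phi_j$ be obtained from $\psi_j$ by Proposition \ref{prop_trunc} with $\epsilon = 1/j$. For $t < t' \leq t_+$, (\ref{eq_tr2}) gives
	\[
		\liminf_{j \to \infty}\eta_{\phi_j}(]t,+\infty[) \geq \ehn(]t',+\infty[).
	\]
	Letting $t'$ decrease to $t$, we get the assumption of Lemma \ref{lem_tails} for $t<t_+$; it is trivial for $t \geq t_+$. So $\eta_{\phi_j} \to \ehn$ weakly. These measures are supported in $[a,+\infty[$, so (\ref{eq_tr1}) gives $\int\Psi \, d\eta_{\phi_j} \to \int\Psi \, d\ehn$. Moreover,
	\[
		t_- - 1/j \leq \min\kappa(\phi_j) \leq \emin.
	\]
	By (\ref{eq_known2}), $\omega_0$ can be chosen with $t_-$ arbitrarily close to $\emin$. Weak convergence is metrizable, and a diagonal argument finishes the proof.
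\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_convex}]
	One inequality is Proposition \ref{prop_lower}. The other follows from Theorem \ref{thm_seq} and Remark \ref{rem_seq} with $\Psi := 1 + |\Phi|$.
\end{proof}

\section{Extreme slopes and degenerate metrics}\label{sect_weak}

This section is devoted to Theorems \ref{thm_weak} and \ref{thm_min}. We need the multiplicativity of Harder-Narasimhan filtrations. It is well known, and we include a short proof which is valid for Gauduchon forms.

\begin{lem}\label{lem_tensor}
	Any holomorphic map $E \otimes E' \to E''$ of vector bundles on $B$ sends $\fcal^tE \otimes \fcal^{t'}E'$ into $\fcal^{t+t'}E''$.
\end{lem}
\begin{proof}
	Let $\mathcal{S} \subset E \otimes E'$ be the saturation of the image of $\fcal^tE \otimes \fcal^{t'}E'$. For the product of the metrics from Lemma \ref{lem_sub}, we have $K^{\mathcal{S}} \geq t + t' - f$ outside an analytic subset, with $\int f\omega_B^m \leq 2\epsilon$. For a saturated $\mathcal{S}' \subset \mathcal{S}$, it follows that $\tr K^{\mathcal{S}} - \tr K^{\mathcal{S}'} \geq \rk(\mathcal{S}/\mathcal{S}')(t + t' - f)$. We integrate using (\ref{eq_cw}), and let $\epsilon \to 0$. Thus every nonzero torsion-free quotient of $\mathcal{S}$ has slope at least $t+t'$. Every nonzero subsheaf of $E''/\fcal^{t+t'}E''$ has smaller slope, so the map $\mathcal{S} \to E''/\fcal^{t+t'}E''$ vanishes.
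\end{proof}

In the next proof we remove base points of small multiplicity by differentiating sections, a technique familiar from Ein-K\"uchle-Lazarsfeld \cite{EKL}.

\begin{proof}[Proof of Theorem \ref{thm_min}]
	Let $\mathcal{A}$ be the relative Atiyah bundle of $L$. Its sections are the $\comp^*$-invariant vector fields on the complement of the zero section in $L^{-1}$ which are tangent to the fibers over $B$. It is an extension of $T^VX$ by the trivial line bundle spanned by the Euler field. Sections of $L^k$ are homogeneous functions of degree $k$ on $L^{-1}$, so $\mathcal{A}$ acts on them by $\mathscr{O}_B$-linear differential operators.

	Fix $a$ so large that $L^a$ is relatively very ample, and $W := R^0\pi_*(\mathcal{A} \otimes L^a)$ is a vector bundle whose fibers generate $\mathcal{A} \otimes L^a$. For large $k$, the action gives bundle maps
	\[
		W \otimes E_k \to E_{k+a}.
	\]
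	If $s \in E_{k,b}$ has vanishing order $\ell$ at $x \in X_b$, then $Ds$ has order $\max\{\ell - 1, 0\}$ at $x$ for some $D \in W_b$. Indeed, take $D$ with generic image in $T^V_xX \otimes L^a_x$ if $\ell>0$, and with $D(x)$ a nonzero multiple of the Euler field if $\ell = 0$.

	Let $t < \essinf\ehn$. The corank $d_k$ of $\fcal := \fcal^{tk}E_k$ is $o(k^n)$. So the least $r$ with $\binom{r+n}{n} > d_k$ is $o(k)$. For large $k$, the bundle $L^k = L^{ar} \otimes L^{k - ar}$ generates $r$-jets on every fiber. Fix a point $b$ at which $\fcal$ is a subbundle. By counting dimensions, for every $x \in X_b$, some section in $\fcal_b$ has order at most $r$ at $x$. Hence the image $G_b$ of $W_b^{\otimes r} \otimes \fcal_b$ in $E_{q,b}$, $q := k + ar$, has no base points.

	By Serre's theorem, applied to the direct image of $\mathscr{O}_{X_b}$ under the morphism defined by $G_b$, there is a large $l_0$ such that $G_b^{\otimes l} \otimes E_{ql_0,b} \to E_{q(l+l_0),b}$ is onto for all $l$. So the map
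	\[
		(W^{\otimes r} \otimes \fcal)^{\otimes l} \otimes E_{ql_0} \to E_{q(l+l_0)}
	\]
	is generically surjective. Writing $\mu_{\min}$ for the least slope, Lemma \ref{lem_tensor} gives
	\[
		\mu_{\min}(E_{q(l+l_0)}) \geq l\big(tk + r\mu_{\min}(W)\big) + \mu_{\min}(E_{ql_0}).
	\]
	Letting $l \to \infty$, we get $\emin \geq (tk + r\mu_{\min}(W))/(k + ar)$. Letting $k \to \infty$, we get $\emin \geq t$. Together with (\ref{eq_known1}), this proves the theorem.
\end{proof}

At the upper end of the support of $\ehn$, we need the following substitute for the maximum principle.

\begin{lem}\label{lem_top}
	For $a \in \real$ and $\epsilon>0$, there is $T>0$ such that every $\phi \in \hcal$ with $\kappa(\phi) \geq a$ satisfies $\kappa(\phi) < \emax + \epsilon$ at some point of $\{\phi > \max\phi - T\}$.
\end{lem}
\begin{proof}
	Assume that for every $T$ there is a counterexample $\phi$, normalized by $\max\phi = 0$. By concavity, there is $\tau \in ]0,1/2[$, independent of $T$, such that $\rho := (1-\tau)\phi$ satisfies $\kappa(\rho) \geq \emax + \epsilon/2$ on $\{\rho > -T/2\}$. The $\chi$-trace of $\omega_\phi$ is at least $\kappa(\phi) \geq a$, so $\rho$ is bounded in $L^1$ by (\ref{eq_l1}). Since $\nu_\rho \geq \tau^n\nu_0$, there is $R_0$, independent of $T$, with $\nu_\rho\{\rho > -R_0\} \geq \tau^n/2$.

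	Let $\epsilon' \in ]0,1[$. We have $\bar\kappa = t_- + \int_{t_-}^{\emax}\ehn(]t,+\infty[) \, dt$. So Proposition \ref{prop_poles} provides $t_- = t_0 \leq \cdots \leq t_{N-1} = \emax$, potentials with poles $\psi_j \leq 0$ with $\kappa(\psi_j) \geq t_j$, and $R \geq R_0$, such that
	\[
		t_- + \sum_{j=1}^{N-1}(t_j - t_{j-1})\,\nu_{\psi_j}\{\psi_j > -R\} \geq \bar\kappa - \epsilon'.
	\]
	For $T$ large, we can add $\psi_N := \rho$ and $t_N := \emax + \epsilon/2$ to this list, and apply Lemma \ref{lem_glue} with error $\epsilon'$. The resulting $\psi \in \hcal$ satisfies
	\[
		\bar\kappa \geq t_- + \sum_{j=1}^N(t_j - t_{j-1})\,\nu_\psi\{\kappa(\psi) \geq t_j\} \geq \bar\kappa + \frac{\epsilon\tau^n}{4} - (1 + t_N - t_-)\epsilon'.
	\]
	This is absurd for small $\epsilon'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_weak}]
	We start with the upper bound. Let $\epsilon>0$, and use (\ref{eq_known2}) to choose $\omega_0$ with $t_- \geq \emin - \epsilon$. Let $T$ be given by Lemma \ref{lem_top} for $a := t_- - 2\epsilon$. Apply Theorem \ref{thm_approx} with $\gamma := \epsilon$ and $\theta(x,u) := \tau u$, where $\tau := \epsilon/T$.

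	Part c), with the constant $\psi := (t_- - \epsilon)/\tau$, gives $\tau\phi_l \geq t_- - \epsilon$ for large $l$. So $\kappa(\phi_l) \geq a$ by part a). Evaluating a) at the point provided by Lemma \ref{lem_top}, we get $\tau\max\phi_l \leq \emax + 3\epsilon$. Since $\kappa(\phi_l)$ is uniformly bounded above, we conclude from b) that
	\begin{equation}\label{eq_weak_seq}
		\kappa(\phi_l) \geq \emin - 3\epsilon, \qquad \int_X\big(\kappa(\phi_l) - \emax - 4\epsilon\big)_+ d\nu_{\phi_l} \to 0.
	\end{equation}

	A subsequence of $\phi_l$ converges uniformly, and weakly in every $W^{2,p}$, to a function $\phi$. The metric $h_0e^{-\phi}$ is weakly admissible. The identity $\omega_\phi^{j+1} = \omega_0 \wedge \omega_\phi^j + \ddc(\phi\,\omega_\phi^j)$ extends to such $\phi$ by density. It shows by induction on $j$ that $\omega_{\phi_l}^j \to \omega_\phi^j$ weakly. Passing to the limit in (\ref{eq_weak_seq}), we obtain almost everywhere
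	\[
		(\emin - 3\epsilon)\,\omega_\phi^n \wedge \omega_B^m \leq \frac{1}{n+1}\,\omega_\phi^{n+1} \wedge \omega_B^{m-1} \leq (\emax + 4\epsilon)\,\omega_\phi^n \wedge \omega_B^m.
	\]
	Hence $\fym_{+\infty,c}(\omega_\phi)$ exceeds the right-hand side of (\ref{eq_conj_inf}) by at most $4\epsilon$.

	Conversely, let $h_0e^{-\phi}$ be weakly admissible and satisfy (\ref{eq_weak_fym}). Mollify $\phi$ in charts where $\pi$ is a coordinate projection, and glue the results with a partition of unity. We get smooth $\phi_j$ converging to $\phi$ in $W^{2,n+1}$. Since $\phi \in \mathscr{C}^1$, the sum of the terms of $\ddc\phi_j$ containing derivatives of the partition tends to zero uniformly. So $\omega_{\phi_j} \geq -o(1)\,\omega_0$ on $T^VX$. After multiplying $\phi_j$ by constants tending to $1$, we may assume that $\phi_j \in \hcal$.

	The forms $\omega_{\phi_j}^n$ and $\omega_{\phi_j}^{n+1}$ converge in $L^1$. By (\ref{eq_kappa}) and (\ref{eq_weak_fym}), $\int(|x - c| - s)_+ \, d\eta_{\phi_j}(x) \to 0$. Proposition \ref{prop_lower} then shows that $\ehn$ is supported in $[c-s,c+s]$. By (\ref{eq_known1}) and Theorem \ref{thm_min}, this interval contains $\emin$ and $\emax$.
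\end{proof}

\section{A symplectic obstruction to uniform bounds}\label{sect_sympl}

It remains to prove Theorem \ref{thm_counter}. We use the following theorem of Taubes \cite{Tau}. Let $(M,\Omega)$ be a closed symplectic four-manifold, oriented by $\Omega^2$, with $b_2^+(M) \geq 2$. Let $K_\Omega$ be the canonical bundle of an almost complex structure compatible with $\Omega$. Then
\begin{equation}\label{eq_taubes}
	\int_M c_1(K_\Omega) \wedge \Omega \geq 0.
\end{equation}

\begin{prop}\label{prop_taubes}
	Assume that $n = m = 1$, that the fibers are connected of genus $g_F \geq 2$, and that $b_2^-(X) \geq 2$. Then every relatively positive metric on $L$ satisfies
	\[
		\max_X\kappa(\omega) \geq \frac{1}{2g_F - 2}\int_X\big(c_1(K_{X/B}) - \pi^*c_1(K_B)\big) \cdot c_1(L).
	\]
\end{prop}
\begin{proof}
	Let $t > \max\kappa(\omega)$. The closed form
	\[
		\Omega := \omega - t\omega_B = \omega_V + (\kappa(\omega) - t)\,\omega_B
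	\]
	is positive on $T^VX$ and negative on $T^HX$, and these two bundles are $\Omega$-orthogonal. So $\Omega$ is symplectic. If $J$ is the complex structure of $X$, then $\Omega$ is compatible with the almost complex structure equal to $J$ on $T^VX$ and to $-J$ on $T^HX \simeq \pi^*TB$. Hence
	\[
		c_1(K_\Omega) = c_1(K_{X/B}) - \pi^*c_1(K_B).
	\]
	The orientation given by $\Omega^2$ is opposite to the complex one, and for it $b_2^+$ equals $b_2^-(X) \geq 2$. Written in the complex orientation, (\ref{eq_taubes}) becomes
	\[
		0 \geq \int_X c_1(K_\Omega) \cdot \big(c_1(L) - t[\omega_B]\big) = \int_X c_1(K_\Omega) \cdot c_1(L) - t(2g_F - 2).
	\]
	We conclude by letting $t$ decrease to $\max\kappa(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
	The line bundle $L$ has degree $\deg f > 0$ on the fibers of $\pi$, so it is relatively ample. It has degree one on the curves $B \times \{y\}$. The semipositive form $q^*\omega_B$ is the first Chern form of a metric on $L$, and its square vanishes. So $\bar\kappa = 0$ by (\ref{eq_kappa}).

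	For $\tau \in ]0,1[$, the form $\omega^{(\tau)} := (1-\tau)q^*\omega_B + \tau\omega_0$ is relatively positive. By (\ref{eq_min}),
	\begin{equation}\label{eq_example}
		\tau t_- \leq \kappa(\omega^{(\tau)}) \leq 1 + O(\tau),
	\end{equation}
	where the upper bound is obtained from the lift tangent to $B \times \{y\}$. The lower bound and (\ref{eq_known2}) give $\emin \geq 0$. So $\ehn$ is supported in $[0,+\infty[$, and it has mean zero by Proposition \ref{prop_lower}. It is thus the Dirac mass at $0$, and $\emin = \emax = 0$ by (\ref{eq_known1}).

	Let $g_F$ be the genus of $Y$. The surface $X = B \times Y$ has signature zero and $b_2(X) = 2 + 4g_F$, so $b_2^-(X) = 1 + 2g_F \geq 2$. The bundle $K_B$ is trivial, and $c_1(K_{X/B})$ is dual to $(2g_F - 2)[B \times \{y\}]$. Proposition \ref{prop_taubes} therefore gives $\max\kappa(\omega) \geq 1$ for every $\omega$. Since also $\min\kappa(\omega) \leq \bar\kappa = 0$, the range of $\kappa(\omega)$ always contains $[0,1]$. By (\ref{eq_example}), it can be made to lie in an arbitrarily small neighborhood of $[0,1]$. This gives both infima in the statement.
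\end{proof}

\end{document}
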